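\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{On the braid group action on exceptional collections of length 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal and Polishchuk conjectured that any two full exceptional collections in a triangulated category are related by mutations and shifts. This is elementary in length 2, and Chang, Haiden and Schroll showed that it fails in every length $\ge 4$.

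We prove the conjecture in length 3 outside a bounded range. There is an absolute constant $N$ such that any counterexample has a full exceptional collection whose graded $\Hom$-spaces all have total dimension at most $N$. In particular the conjecture holds in length 3 for all but finitely many Euler forms. Nothing is assumed about the ground field, the degrees of the morphisms or their compositions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, $k$ is an arbitrary field and $\T$ is a $k$-linear triangulated category in which the numbers
\[
h(X,Y):=\sum_{n\in\Z}\dim_k\Hom_\T(X,Y[n])
\]
are finite. No enhancement is needed. Exceptional objects are always taken up to isomorphism and shift. The braid group $B_n$ acts by mutation on the full exceptional collections of length $n$ in $\T$, and we call its orbits \emph{mutation classes}.

Bondal and Polishchuk \cite{BP} conjectured that there is at most one mutation class. This is known for $\PP^2$ and the other del Pezzo surfaces \cite{GR,KO}, hereditary algebras \cite{CB,Ringel}, weighted projective lines \cite{Meltzer}, the second Hirzebruch surface \cite{IOU}, gentle algebras of genus zero \cite{CS} and Fano threefolds with a full exceptional collection of four vector bundles \cite{NV}. In general it is false. Chang, Haiden and Schroll \cite{CHS} gave counterexamples of every length $n\ge4$, and Nordskova \cite{Nordskova} recently found one on a smooth projective threefold.

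The conjecture is easy for $n=2$ (see Lemma \ref{lem:length2} below), so $n=3$ is the one remaining length. As far as we know, the results available in this length all concern special categories such as those just listed. The following is our main result (see \S\ref{sec:three} below).

\begin{maintheorem}\label{th:main}
There is an absolute constant $N$ with the following property. If $\T$ has more than one mutation class of full exceptional collections of length $3$, then every mutation class contains a collection $(E_1,E_2,E_3)$ with $h(E_i,E_j)\le N$ for all $i,j$.
\end{maintheorem}

This does not settle length 3 completely, since we prove nothing about categories which do have such a small collection. The proof is effective, but we have not computed a value for $N$.

Theorem \ref{th:main} yields a criterion which involves only the Euler form.

\begin{maincor}\label{cor:euler}
Assume that $\T$ has a full exceptional collection with Gram matrix
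\[
\begin{bmatrix}1&a&b\\0&1&c\\0&0&1\end{bmatrix},
\qquad\text{where}\quad |a^2+b^2+c^2-abc|>N^3+3N^2 .
\]
Then the Bondal--Polishchuk conjecture holds for $\T$. Moreover, up to isometry only finitely many lattices can be the Euler lattice of a counterexample of length~$3$.
\end{maincor}

Let $S$ be the Serre functor. A full exceptional collection $(E_1,E_2,E_3)$ extends to a helix $(E_i)_{i\in\Z}$ with $E_{i+3}=S^{-1}E_i$. We define its \emph{type} to be
\[
\bigl(h(E_1,E_2),\ h(E_2,E_3),\ h(E_3,E_4)\bigr).
\]
We call the collection \emph{reduced} if each entry of the type is less than half the product of the other two.

\begin{maincor}\label{cor:reduced}
Assume that $\T$ has a reduced full exceptional collection whose type has an entry larger than $N^2+N$. Then the Bondal--Polishchuk conjecture holds for $\T$, and the only reduced full exceptional collections are the threads $(E_i,E_{i+1},E_{i+2})$ of its helix. In particular every autoequivalence of $\T$ preserves this helix.
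\end{maincor}

For example, take the quiver with $a$ arrows $1\to2$ and $b$ arrows $2\to3$, and let $\Lambda$ be the quotient of its path algebra by any $c$-dimensional space of quadratic relations. The indecomposable projectives form a full exceptional collection in $D^b(\Lambda)$ whose type is $(a,b,c)$ up to order. Thus Corollary \ref{cor:reduced} applies for suitable $(a,b,c)$, however degenerate the relations are. There are three threads up to the action of $S$. So in that case at most three algebras of this shape with reduced type are derived equivalent to $\Lambda$.

\medskip

One cannot prove such results by showing that every exceptional object arises by mutation. Already in length 3 an exceptional object need not belong to any full exceptional collection, by an example of Bondal \cite{Kuznetsov}. Instead we compare two mutation classes at the place where they are closest to each other. Theorem \ref{th:main} is deduced from the following estimate.

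\begin{mainprop}\label{prop:main}
Let $E$ and $F$ run through the objects occurring in two distinct mutation classes of length $3$. If $h(E,F)$ is minimal, then
\[
h(SE,F)+h(E,SF)\le C\,h(E,F)
\]
for an absolute constant $C$.
\end{mainprop}

Minimizing a complexity over a mutation class goes back to Markov \cite{Markov} and, for exceptional bundles, to Rudakov \cite{Rudakov}. We treat $h$ as an intersection number and estimate it by long exact sequences, as Keating does for Dehn twists in \cite{Keating}. Our estimates come from projecting each class to the orthogonal of an object of the other class. That orthogonal is governed by a Kronecker quiver.

\section{Preliminaries}\label{sec:prelim}

We write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. An object $E$ is exceptional if $h(E,E)=1$. A sequence $(E_1,\dots,E_n)$ of exceptional objects is an exceptional collection if $h(E_j,E_i)=0$ for $i<j$, and it is full if it generates $\T$. We put $E^\perp=\{X\mid h(E,X)=0\}$.

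We use the following standard facts \cite{Bondal,BK}. A subcategory generated by an exceptional collection is admissible. If $(E_1,\dots,E_n)$ is full, then $\T$ has a Serre functor $S$, so that
\[
h(X,Y)=h(Y,SX).
\]
The \emph{rotated} collection $(SE_n,E_1,\dots,E_{n-1})$ is obtained by mutating $E_n$ to the left through the other terms.

If $\E$ is a mutation class, we write $E\in\E$ when $E$ is a term of some collection in $\E$. Rotation shows that these objects are permuted by $S$, and that each of them is the last term of a collection in $\E$.

A triple of nonnegative real numbers will be called \emph{balanced} if each entry is at most the sum of the other two. Applying $h(-,Z)$ or $h(Z,-)$ to a distinguished triangle gives a balanced triple.

Finally, $f\ll g$ means that $f\le Cg$ for an absolute constant $C$, and $f\asymp g$ means $f\ll g\ll f$.

\section{Categories generated by an exceptional pair}\label{sec:pairs}

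\subsection{Two inequalities}
Let $\A$ be generated by an exceptional pair $(G_0,G_1)$ and put $a=h(G_0,G_1)$. Mutation gives full exceptional pairs $(G_i,G_{i+1})$ for $i\in\Z$, with $h(G_i,G_{i+1})=a$, and distinguished triangles
\begin{equation}\label{eq:mut}
G_{i-1}\to\Hom^*(G_i,G_{i+1})\otimes G_i\to G_{i+1}.
\end{equation}
For $X\in\A$ we put
\[
X_i:=h(G_i,X).
\]
The Serre functor of $\A$ sends $G_{i+2}$ to $G_i$, so
\begin{equation}\label{eq:serreA}
h(X,G_i)=X_{i+2}.
\end{equation}
If $X_i=0$, then $X$ is a direct sum of shifts of $G_{i-1}$.

\begin{lemma}\label{lem:ptolemy}
Let $X,Y\in\A$ and $i\in\Z$.
\begin{enumerate}
\item $aX_i\le X_{i-1}+X_{i+1}$.
\item The triple $\bigl(h(X,Y),\ X_iY_i,\ X_{i+1}Y_{i-1}\bigr)$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply $h(-,X)$ to \eqref{eq:mut}. For (2), consider the triangle
\[
\Hom^*(G_i,X)\otimes G_i\to X\to X'.
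\]
The object $X'$ is a sum of shifts of $G_{i-1}$, and the number of summands is $h(X',G_{i-1})=h(X,G_{i-1})=X_{i+1}$. Now apply $h(-,Y)$.
\end{proof}

\subsection{Kronecker modules}
If we forget the grading, $\Hom^*(G_0\oplus G_1,G_0\oplus G_1)$ is the path algebra of the Kronecker quiver with $a$ arrows. We regard
\[
\Phi X:=\Hom^*(G_0\oplus G_1,X)
\]
as an ungraded module over it, of dimension vector $(X_0,X_1)$. The modules $\Phi G_0$ and $\Phi G_1$ are the indecomposable projectives, while $\Phi G_0$ and $\Phi G_{-1}$ are the simples.

\begin{lemma}\label{lem:kron}
For $X,Y\in\A$ we have
\[
h(X,Y)=\dim\Hom(\Phi X,\Phi Y)+\dim\Ext^1(\Phi X,\Phi Y).
\]
The two spaces on the right are the kernel and the cokernel of a linear map from a space of dimension $X_0Y_0+X_1Y_1$ to a space of dimension $aX_1Y_0$.
\end{lemma}
\begin{proof}
Put $R=\bigoplus_{i=0,1}\Hom^*(G_i,X)\otimes G_i$ and complete the evaluation map to a triangle $K\to R\to X$. The map $\Phi R\to\Phi X$ is surjective, and it is bijective at the vertex $1$. Hence $K$ is a sum of $aX_1$ shifts of $G_0$, and $\Phi K\to\Phi R$ is a projective resolution of $\Phi X$. By Yoneda's lemma, $\Hom^*(R,Y)\to\Hom^*(K,Y)$ is identified with $\Hom(\Phi R,\Phi Y)\to\Hom(\Phi K,\Phi Y)$. The long exact sequence gives the result.
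\end{proof}

The next statement is folklore. For the ungraded Kronecker quiver it is a special case of \cite{CB}.

\begin{lemma}\label{lem:length2}
Every exceptional object of $\A$ is one of the $G_i$. Every exceptional pair in $\A$ is one of the $(G_{i-1},G_i)$.
\end{lemma}
\begin{proof}
Let $X$ be exceptional. It suffices to show that $X_i=0$ for some $i$. Assume not, and renumber so that $X_0$ is minimal. By Lemma \ref{lem:kron} the module $\Phi X$ has endomorphism ring $k$ and no self-extensions, so $X_0^2+X_1^2-aX_0X_1=1$.

Since $\Phi X$ has no simple direct summand, the map
\[
\Hom^*(G_1,X)\to\Hom_k\bigl(\Hom^*(G_0,G_1),\Hom^*(G_0,X)\bigr)
\]
is injective. Therefore \eqref{eq:mut} gives $X_{-1}=aX_0-X_1$. We obtain $1=X_0^2-X_{-1}X_1\le0$, a contradiction. The second claim follows from the first.
\end{proof}

\subsection{At most two arrows}

\begin{lemma}\label{lem:dynkin}
If $a\le1$, then $h(X,Y)\ge X_0\min_iY_i$ for all $X,Y\in\A$.
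\end{lemma}
\begin{proof}
Every indecomposable module is one of $\Phi G_{-1},\Phi G_0,\Phi G_1$, and the entries of its dimension vector are at most $1$. So $\Phi X$ has at least $X_0$ summands of the form $\Phi G_i$. By Lemma \ref{lem:kron} such a summand contributes $Y_i$ to $h(X,Y)$.
\end{proof}

Now let $a=2$. Identify the derived category of Kronecker modules with $D^b(\PP^1)$, so that $\Phi G_0$ and $\Phi G_1$ correspond to $\OO$ and $\OO(1)$. Let $\widehat X$ be the direct sum of the cohomology sheaves of the complex corresponding to $\Phi X$, and put $\rk X:=\rk\widehat X$.

Both abelian categories are hereditary, so Lemma \ref{lem:kron} gives $h(X,Y)=h(\widehat X,\widehat Y)$. In particular each $(\widehat G_i,\widehat G_{i+1})$ is an exceptional pair of sheaves, whence $\widehat G_i=\OO(i)$.

\begin{lemma}\label{lem:P1}
Let $a=2$ and $X,Y\in\A$.
\begin{enumerate}
\item $|X_{i+1}-X_i|\le\rk X$, and $X_i/i\to\rk X$ as $i\to\infty$.
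\item $|h(X,Y)-h(Y,X)|\le2\rk X\cdot\rk Y$.
\item $h(X,Y)\ge\rk X\cdot\min_iY_i$ and $h(X,Y)\ge\rk Y\cdot\min_iX_i$.
\item $\min_iX_i\le h(X,X)\le2(\rk X+\min_iX_i)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A coherent sheaf on $\PP^1$ is a sum of line bundles and a torsion sheaf. We have $h(\OO(d),\OO(e))=|e-d+1|$. If $Z,Z'$ are torsion and $\ell=\dim H^0(Z)$, then
\[
h(\OO(d),Z)=h(Z,\OO(d))=\ell,\qquad h(Z,Z')=h(Z',Z),\qquad \ell\le h(Z,Z)\le2\ell^2 .
\]
Together with \eqref{eq:serreA} this gives (1), (2), (3) and the lower bound in (4).

For the upper bound, write $\widehat X=\bigoplus_{\nu=1}^r\OO(d_\nu)\oplus Z$ and fix $i$. Put $e_\nu=|d_\nu-i+1|$, so that $X_i=\sum_\nu e_\nu+\ell$. Since $h(\OO(d_\mu),\OO(d_\nu))\le1+e_\mu+e_\nu$, we find $h(X,X)\le r^2+2rX_i+2\ell^2\le 2(r+X_i)^2$.
\end{proof}

\section{Projecting away from an exceptional object}\label{sec:proj}

Let $(G_0,G_1,E)$ be a full exceptional collection in $\T$. We apply the notation of \S\ref{sec:pairs} to $\A=E^\perp$. The collection $(SE,G_0,G_1)$ is also full, so every $X\in\T$ fits into a distinguished triangle
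\begin{equation}\label{eq:flat}
X^\flat\to X\to\Hom^*(E,X)\otimes SE,\qquad X^\flat\in\A .
\end{equation}
Here the second map is the coevaluation, via $\Hom^*(E,X)\cong\Hom^*(X,SE)^\vee$. There is also the evaluation triangle
\begin{equation}\label{eq:left}
\Hom^*(E,X)\otimes E\to X\to LX,\qquad LX\in\A .
\end{equation}
For $Y\in\A$ we have $h(Y,X^\flat)=h(Y,X)$ and $h(LX,Y)=h(X,Y)$. By \eqref{eq:serreA} it follows that
\begin{equation}\label{eq:LX}
(LX)_i=h(X,G_{i-2})=h(G_{i-2},SX).
\end{equation}

\begin{lemma}\label{lem:proj}
Let $X,Y\in\T$.
\begin{enumerate}
\item The triple $\bigl(h(X,Y),\ h(X^\flat,Y^\flat),\ h(E,X)h(SE,Y)\bigr)$ is balanced.
\item The triple $\bigl(h(E,X)h(G_i,E),\ h(G_i,X),\ h(G_{i-2},SX)\bigr)$ is balanced.
\item If $X$ is exceptional, $X^\flat\ne0$ and $h(E,X)\ne0$, then
\[
h(X^\flat,X^\flat)=h(E,X)h(SE,X)+1,\qquad h(X^\flat,(SX)^\flat)=h(E,X)^2-1 .
\]
\end{enumerate}
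\end{lemma}
\begin{proof}
For (1), apply $h(-,Y)$ to \eqref{eq:flat}. For (2), apply $h(G_i,-)$ to \eqref{eq:left}.

Under the hypotheses of (3), both maps in \eqref{eq:flat} are nonzero. So $\Hom^*(X,X)=k$ injects into $\Hom^*(X^\flat,X)$, and applying $\Hom^*(-,X)$ gives the first formula. Likewise $\Hom^*(X,X)$ injects into $\Hom^*(E,X)\otimes\Hom^*(X,SE)$, and applying $\Hom^*(X,-)$ gives $h(X,X^\flat)=h(E,X)^2-1$. It remains to note that $h(X,X^\flat)=h(X^\flat,SX)=h(X^\flat,(SX)^\flat)$.
\end{proof}

\section{The case of length 3}\label{sec:three}

In this section we prove the results of the introduction. Until \S\ref{sec:cors} we fix two distinct mutation classes $\E$ and $\F$ of length 3. The argument runs as follows.
\begin{enumerate}
\item We choose $E\in\E$ and $F\in\F$ with $h(E,F)$ minimal. We show that the Kronecker quivers of $E^\perp$ and $F^\perp$ have at least two arrows.
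\item We reduce Theorem \ref{th:main} to Proposition \ref{prop:main}.
\item If both quivers have at least three arrows (Case 1), we prove Proposition \ref{prop:main} from the inequalities above.
\item If one or both have exactly two arrows (Cases 2 and 3), we use in addition that $h$ is almost symmetric on $\PP^1$.
\end{enumerate}

\subsection{Minimal position}

\begin{lemma}\label{lem:positive}
We have $h(E,F)>0$ for all $E\in\E$ and $F\in\F$.
\end{lemma}
\begin{proof}
If $F\in E^\perp$, then $F\in\E$ by Lemma \ref{lem:length2}. So both classes contain a collection ending in $F$. Applying Lemma \ref{lem:length2} to $F^\perp$ gives $\E=\F$, a contradiction.
\end{proof}

Choose $E\in\E$ and $F\in\F$ such that $m:=h(E,F)$ is minimal, and put
\[
x=h(SE,F),\qquad y=h(E,SF)=h(F,E),\qquad z=(x+y)/m .
\]
Proposition \ref{prop:main} asserts that $z\ll1$.

Choose collections $(G_0,G_1,E)$ in $\E$ and $(H_0,H_1,F)$ in $\F$. Extend the two pairs to sequences $(G_i)_i$ and $(H_j)_j$ as in \S\ref{sec:pairs}, and put
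\begin{align*}
a&=h(G_0,G_1),& p_i&=h(G_i,F),& q_i&=h(G_{i-1},SF),& w_i&=h(G_i,E),\\
a'&=h(H_0,H_1),& p'_j&=h(E,H_j),& q'_j&=h(SE,H_{j-1}),& w'_j&=h(H_j,F).
\end{align*}
The minimality of $m$ gives
\begin{equation}\label{eq:minimal}
x,\ y,\ p_i,\ q_i,\ p'_j,\ q'_j,\ h(G_i,H_j)\ \ge\ m .
\end{equation}

The situation is symmetric. Replacing $(E,G_i;F,H_j)$ by $(F,H_j;SE,SG_i)$ preserves $m$ and $z$, exchanges $x$ and $y$, and exchanges the primed and the unprimed numbers. So everything we define or prove below has a primed counterpart.

With $\flat$ denoting the projection to $E^\perp$, put
\[
U=F^\flat,\qquad V=(SF)^\flat,\qquad W=E^\flat .
\]
Thus $U_i=p_i$, $V_i=q_{i+1}$ and $W_i=w_i$. Lemma \ref{lem:proj}(3) gives
\begin{equation}\label{eq:UV}
h(U,U)=mx+1,\qquad h(V,V)=my+1,\qquad h(U,V)=m^2-1 .
\end{equation}
If $a\le1$, then Lemma \ref{lem:dynkin} and \eqref{eq:minimal} would give $h(U,V)\ge m^2$. Hence
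\[
a\ge2\qquad\text{and}\qquad a'\ge2 .
\]
From Lemmas \ref{lem:ptolemy}(2) and \ref{lem:proj}(2) we also get
\begin{equation}\label{eq:pq}
|p_iq_{i+1}-p_{i+1}q_i|\le m^2,\qquad mw_i\le p_i+q_{i-1}.
\end{equation}

\subsection{Reduction to Proposition \ref{prop:main}}
Renumber the $G_i$ so that $p_iq_i$ is minimal for $i=0$, and renumber the $H_j$ in the same way. Put
\[
P=\frac{p_0}{m},\quad Q=\frac{q_0}{m},\quad
s=\frac{p_{-1}}{p_0},\quad t=\frac{p_1}{p_0},\quad
\tilde s=\frac{q_{-1}}{q_0},\quad \tilde t=\frac{q_1}{q_0},\quad \omega=st .
\]
Note that $P,Q\ge1$.

\begin{lemma}\label{lem:shape}
The following estimates hold.
\begin{enumerate}
\item $\tilde s/s$ and $\tilde t/t$ lie in $[\frac12,2]$, and $s,t\ge1/\sqrt2$.
\item $a\le s+t\ll\omega$, $\ w_0\ll sPQ$ and $w_1\ll tPQ$.
\item $z\ll(\omega PQ)^2$.
\item If $a\ge3$ and $\omega PQ\ge600$, then
\[
\tilde st-1\asymp\omega,\qquad x\asymp m\omega P^2,\qquad y\asymp m\omega Q^2 .
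\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:pq} we have
\begin{equation}\label{eq:close}
|s-\tilde s|\le\frac1{PQ},\qquad|t-\tilde t|\le\frac1{PQ}.
\end{equation}
By \eqref{eq:minimal} we have $t\ge1/P$ and $\tilde t\ge1/Q$, so $|t-\tilde t|\le\min(t,\tilde t)$. Our numbering gives $t\tilde t\ge1$. The same holds for $s$ and $\tilde s$, and (1) follows.

Lemma \ref{lem:ptolemy}(1) gives $a\le s+t$, while \eqref{eq:pq} gives $w_0\le P+\tilde sQ$ and $w_1\le tP+Q$. Together with (1) this proves (2).

By Lemma \ref{lem:ptolemy}(2) and \eqref{eq:UV},
\begin{equation}\label{eq:xy}
|mx+1-st\,p_0^2|\le p_0^2,\qquad|my+1-\tilde s\tilde t\,q_0^2|\le q_0^2 .
\end{equation}
Hence $z\ll\omega(P^2+Q^2)$, which implies (3).

In view of \eqref{eq:xy}, for (4) it suffices to show that $st$, $\tilde st$ and $\tilde s\tilde t$ are at least $3/2$. If $PQ<100$, then $\omega\ge6$ and this follows from (1). Suppose $PQ\ge100$. Then \eqref{eq:close} and the inequalities $s\tilde s,t\tilde t\ge1$ show that $s,t,\tilde s,\tilde t\ge0.99$. Since $s+t\ge3$, the two factors in each of the three products have sum at least $2.98$. So each product is at least $0.99\cdot1.99>3/2$.
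\end{proof}

\begin{lemma}\label{lem:tame}
Assume $a=2$. Then $\rk U<m$, $\rk V<m$, $\rk W\le1$ and $h(W,W)\le z+4$.
\end{lemma}
\begin{proof}
The first two bounds follow from Lemma \ref{lem:P1}(3), \eqref{eq:minimal} and \eqref{eq:UV}. Dividing the second inequality of \eqref{eq:pq} by $i$ and letting $i\to\infty$ gives $m\rk W\le\rk U+\rk V<2m$.

By \eqref{eq:LX} we have $\rk LF=\rk V$. So Lemma \ref{lem:P1}(2) gives
\[
h(W,LF)\le h(LF,W)+2m=h(F,W)+2m .
\]
Applying $h(W,-)$ to \eqref{eq:left} with $X=F$, we find
\[
m\,h(W,W)=m\,h(W,E)\le h(W,F)+h(F,W)+2m .
\]
Finally, the triangle $W\to E\to SE$ shows that $h(W,F)\le m+x$ and $h(F,W)\le y+m$.
\end{proof}

\begin{lemma}\label{lem:reduction}
There is an $i$ such that $a,w_i,w_{i+1}\ll z$.
\end{lemma}
\begin{proof}
Note that $z\ge2$. If $a\ge3$, then by Lemma \ref{lem:shape}(4) either $\omega PQ<600$ or $z\asymp\omega(P^2+Q^2)$. In both cases $\omega PQ\ll z$, so by Lemma \ref{lem:shape}(2) we may take $i=0$.

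If $a=2$, take $i$ with $w_i$ minimal. Lemmas \ref{lem:P1} and \ref{lem:tame} give $w_i\le z+4$ and $w_{i+1}\le z+5$.
\end{proof}

The collection $(G_i,G_{i+1},E)$ lies in $\E$, and $\E$ was an arbitrary mutation class. So Theorem \ref{th:main} follows once we know that $z\ll1$.

In proving this we may assume that $\omega PQ\ge600$ and $\omega'P'Q'\ge600$, by Lemma \ref{lem:shape}(3). By symmetry there are three cases:
\[
\text{Case 1: } a,a'\ge3,\qquad
\text{Case 2: } a=a'=2,\qquad
\text{Case 3: } a=2,\ a'\ge3 .
\]

\subsection{Case 1}
By symmetry we may assume $\omega\ge\omega'$. Put
\[
u=\sqrt{\omega/\omega'}\ge1,\qquad D=\sqrt{\omega\omega'}=\omega/u .
\]
Lemma \ref{lem:shape}(4) and its primed counterpart estimate each of $x$ and $y$ in two ways:
\[
\omega P^2\asymp x/m\asymp\omega'Q'^2,\qquad\omega Q^2\asymp y/m\asymp\omega'P'^2 .
\]
Hence
\begin{equation}\label{eq:u}
Q'\asymp uP,\qquad P'\asymp uQ .
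\end{equation}

Put $M_{i,j}=h(G_i,H_j)/m$, so that $M_{i,j}\ge1$. Since $h(F,H_j)=0=h(H_j,SF)$, Lemma \ref{lem:proj} gives
\[
h(U,H_j^\flat)=mq'_{j+1},\qquad h(H_j^\flat,V)=mp'_j,\qquad h(H_0^\flat,H_0^\flat)=p'_0q'_1+1 .
\]
By Lemma \ref{lem:ptolemy}(2) these three equalities imply
\begin{align}
|p_iM_{i,j}-p_{i+1}M_{i-1,j}|&\le q'_{j+1},\label{eq:M1}\\
|q_{i+1}M_{i,j}-q_iM_{i+1,j}|&\le p'_j,\label{eq:M2}\\
\tilde t'P'Q'&\le M_{0,0}^2+M_{-1,0}M_{1,0}.\label{eq:M3}
\end{align}

Put $\alpha_j=q'_{j+1}/p_0$ and $\beta_j=p'_j/q_0$. Taking $i=0$ in \eqref{eq:M1} and $i=-1$ in \eqref{eq:M2}, we get
\[
tM_{-1,j}\le M_{0,j}+\alpha_j,\qquad\tilde sM_{0,j}\le M_{-1,j}+\beta_j .
\]
Therefore
\[
(\tilde st-1)M_{-1,j}\le\tilde s\alpha_j+\beta_j,\qquad(\tilde st-1)M_{0,j}\le\alpha_j+t\beta_j .
\]
By \eqref{eq:u} we have $\alpha_0\asymp t'u$, $\beta_0\asymp u$, $\alpha_{-1}\asymp u$ and $\beta_{-1}\asymp s'u$. Since $\tilde st-1\asymp\omega=uD$, we obtain
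\begin{gather}
M_{-1,0}\ll\frac{st'}{D},\qquad M_{0,-1}\ll\frac{ts'}{D},\label{eq:off}\\
M_{0,0}\ll\frac{t+t'}{D},\qquad M_{-1,-1}\ll\frac{s+s'}{D}.\label{eq:diag}
\end{gather}

The left-hand sides in \eqref{eq:off} are at least $1$, and the right-hand sides have product $1$. So $st'\asymp ts'\asymp D$, and $M_{-1,0}\ll1$. Dividing by $\omega'=s't'$ gives
\[
s\asymp us',\qquad t\asymp ut' .
\]
As $u\ge1$, the estimates \eqref{eq:diag} now read
\[
1\le M_{0,0}\ll t/D\asymp1/s',\qquad1\le M_{-1,-1}\ll s/D\asymp1/t' .
\]
Together with Lemma \ref{lem:shape}(1) this yields
\[
s'\asymp t'\asymp1,\qquad s\asymp t\asymp u,\qquad M_{0,0}\ll1 .
\]

Next, \eqref{eq:M2} with $i=j=0$ gives $M_{1,0}\le\tilde tM_{0,0}+\beta_0\ll u$. Hence \eqref{eq:u} and \eqref{eq:M3} give
\[
u^2PQ\asymp P'Q'\ll u .
\]
Thus $uPQ\ll1$. Since $u,P,Q\ge1$, all three are bounded. So $\omega PQ\asymp u^2PQ\ll1$, and $z\ll1$ by Lemma \ref{lem:shape}(3).

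\subsection{Case 2}
We begin with an inequality which only requires $a=2$. By Lemmas \ref{lem:P1}(2) and \ref{lem:tame} we have $h(V,U)\le h(U,V)+2m^2\le3m^2$. Lemma \ref{lem:proj}(1) with $X=SF$ and $Y=F$ then gives $xy\le3m^2+h(SF,F)$.

Let $W'\in F^\perp$ be the primed counterpart of $W$. Lemma \ref{lem:proj}(1) for the collection $(H_0,H_1,F)$ and $X=Y=F$ gives $h(SF,F)\le h(W',W')+1$. Thus
\begin{equation}\label{eq:key}
xy\le3m^2+1+h(W',W').
\end{equation}

Now let $a=a'=2$. By the primed version of Lemma \ref{lem:tame} we have $xy\le3m^2+z+5$. If $m\ge2$, then $x,y\ge2$, so $z\le xy/2$. Hence $xy\le6m^2+10\le9m^2$. By \eqref{eq:minimal} this gives $x,y\le9m$, so $z\le18$.

It remains to exclude $m=1$. In that case $h(U,V)=0$ and $\rk U=\rk V=0$, so $h(V,U)=0$ as well. Since $h(F,U)=h(U,SF)=h(U,V)=0$, the object $U$ lies in $F^\perp$. Define $K\in F^\perp$ by the triangle
\[
\Hom^*(F,V)\otimes F\to V\to K .
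\]
Applying $h(-,U)$ and $h(U,-)$ gives
\[
h(K,U)=0,\qquad h(U,K)=h(F,V)h(U,F)=h(V,V)h(U,U)>0 .
\]
We now use Lemma \ref{lem:P1} in the category $F^\perp$. By part (2), $K$ has positive rank there. By part (3), $h(H_j,U)=0$ for some $j$. So $U$ is a nonzero sum of shifts of $H_{j-1}$. As $U\in E^\perp$, we get $h(E,H_{j-1})=0$, which contradicts Lemma \ref{lem:positive}.

\subsection{Case 3}
Now $a=2$ and $a'\ge3$. Put $\Theta=\omega'P'Q'$. Lemma \ref{lem:kron} and the primed version of Lemma \ref{lem:shape} give
\[
h(W',W')\le w_0'^2+w_1'^2+a'w'_0w'_1\ll\Theta^2,\qquad xy\asymp m^2\Theta^2 .
\]
So \eqref{eq:key} yields $m^2\Theta^2\ll m^2+\Theta^2$, that is, $\min(m,\Theta)\ll1$. If $\Theta\le m$, then $z\ll\Theta^2\ll1$. We may therefore assume $m\ll1$.

Suppose first that $\rk U$ and $\rk V$ are both positive. By Lemma \ref{lem:P1}(3) and \eqref{eq:UV}, $\min_iU_i$ and $\min_iV_i$ are less than $m^2$. By Lemmas \ref{lem:P1}(4) and \ref{lem:tame}, $h(U,U)$ and $h(V,V)$ are then at most $2(m+m^2)^2$. So $z\ll1$ by \eqref{eq:UV}.

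Suppose now that one of the two ranks is zero. We show that this contradicts $a'\ge3$. For $X\in\T$ put
\[
r(X):=\rk X^\flat=\lim_{i\to\infty}h(G_i,X)/i .
\]
By Lemma \ref{lem:proj}(2) the triple $\bigl(h(E,X)r(E),\,r(X),\,r(SX)\bigr)$ is balanced. For $X=F$ this gives $m\,r(E)\le\rk U+\rk V<m$, so $r(E)=0$. Hence $r(SX)=r(X)$ for all $X$, and $r(S^nF)=0$ for all $n$. By Lemma \ref{lem:P1}(1), the numbers $h(F,G_i)=h(G_i,SF)$ and $h(SF,G_i)=h(G_i,S^2F)$ do not depend on $i$.

Apply Lemmas \ref{lem:proj}(1) and \ref{lem:ptolemy}(2) to the collection $(H_0,H_1,F)$, with $X=Y=G_i$. We get
\[
\bigl|h(H_j,G_i)^2-h(H_{j-1},G_i)h(H_{j+1},G_i)\bigr|\le1+h(F,G_i)h(SF,G_i).
\]
Put $r_j=r(H_j)$. Then $h(H_j,G_i)/i=h(G_i,SH_j)/i\to r_j$. Dividing by $i^2$ and passing to the limit gives
\[
r_j^2=r_{j-1}r_{j+1}\qquad\text{for all }j\in\Z .
\]

The objects with $r=0$ form a triangulated subcategory which contains $F$ but not $G_0$. Since $(H_0,H_1,F)$ is full, the $r_j$ are not all zero. By the last equation none of them is zero. So they form a two-sided infinite geometric progression of positive integers, which must be constant.

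On the other hand, Lemma \ref{lem:ptolemy}(1) applied to the projection of $G_i$ to $F^\perp$ gives $a'r_j\le r_{j-1}+r_{j+1}$ in the limit. Thus $a'\le2$, a contradiction.

This finishes the proofs of Proposition \ref{prop:main} and Theorem \ref{th:main}.

\subsection{Proofs of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
The Euler form satisfies $|\chi(X,Y)|\le h(X,Y)$. By Theorem \ref{th:main}, in a counterexample every mutation class contains a collection whose Gram matrix has entries of absolute value at most $N$. There are finitely many such matrices, and each satisfies $|a^2+b^2+c^2-abc|\le N^3+3N^2$. The expression $a^2+b^2+c^2-abc$ does not depend on the collection, since it equals $3$ minus the trace of $S$ on the Grothendieck group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduced}]
The group $B_3$ is generated by the rotation $\rho$ and the half twist $\delta$, and $\rho^3=\delta^2$ is central. The rotation permutes the entries of the type cyclically. In the notation of \S\ref{sec:proj}, the half twist sends $(G_0,G_1,E)$ to $(SE,G_{-1},G_0)$.

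Put $w_i=h(G_i,E)$. The triangle $E^\flat\to E\to SE$ and \eqref{eq:serreA} give $h(SE,G_i)=w_{i+2}$. So $\delta$ changes the type $(a,w_1,w_2)$ into $(w_1,a,w_0)$, and $w_0+w_2\ge aw_1$ by Lemma \ref{lem:ptolemy}(1). In other words, $\delta$ keeps two entries $a,b$ and replaces the third entry $c$ by some $c'\ge ab-c$.

A braid which is not a power of $\rho$ can be written as $\rho^n\delta\rho^{\pm1}\delta\cdots\rho^{\pm1}\delta\rho^{n'}$, with at least one factor $\delta$. In such a word, no factor $\delta$ replaces the entry created by the preceding one.

Start from a reduced type $(a,b,c)$. Its entries are at least $3$, since for instance $a\le2$ would give $b<c<b$. The first replacement gives
\[
c'\ge ab-c>ab/2>\max(a,b,c).
\]
Suppose inductively that we have a type with entries $a,b,c\ge3$, where $c$ is the largest and was created last. Replacing $b$, say, gives
\[
b'\ge ac-b\ge(a-1)c>ac/2>c .
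\]
So a braid which is not a power of $\rho$ produces a non-reduced collection, and it increases the largest entry of the type.

It follows that the reduced collections in the given mutation class are the threads of the given helix. It also follows that every type in this class has an entry larger than $N^2+N$. But a collection $(G_0,G_1,E)$ with $a,w_0,w_1\le N$ has $w_2\le aw_1+w_0\le N^2+N$ by \eqref{eq:mut}. So the class contains no such collection, and by Theorem \ref{th:main} it is the only mutation class. The last assertion holds because autoequivalences preserve types.
\end{proof}

\end{document}
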